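\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Positive standing waves for nonlinear Hartree type equations: sharp existence, uniqueness and nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We classify the positive solutions in $H^1\cap L^\infty$ of
\[
\begin{cases}
-\Delta u+\tau u=\frac{2p}{p+q}(I_\alpha*|v|^q)|u|^{p-2}u&\text{in }\R^N,\\[3pt]
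-\Delta v+\eta v=\frac{2q}{p+q}(I_\alpha*|u|^p)|v|^{q-2}v&\text{in }\R^N,
\end{cases}
\]
for all $N\ge1$, $\alpha\in(0,N)$, $\tau,\eta>0$ and $p,q>1$. B\"oer and Moreira dos Santos found a region of the $(p,q)$-plane in which positive ground states exist. We prove that there is no positive solution outside this region, and that at each of its points there is exactly one, up to translation. This solution is nondegenerate and has Morse index one. Uniqueness is obtained by comparing one solution with all the dilates of another.

\section{Introduction}

Let $N\ge1$, $0<\alpha<N$, and let
\[
I_\alpha(x)=\frac{\Gamma(\frac{N-\alpha}2)}{\Gamma(\frac\alpha2)\pi^{N/2}2^\alpha}\,|x|^{\alpha-N}
\]
be the Riesz potential. The attractive two-component Hartree equations
\[
-i\partial_t\varphi=\Delta\varphi+\tfrac{2p}{p+q}(I_\alpha*|\psi|^q)|\varphi|^{p-2}\varphi,\qquad
-i\partial_t\psi=\Delta\psi+\tfrac{2q}{p+q}(I_\alpha*|\varphi|^p)|\psi|^{q-2}\psi
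\]
have the standing wave $(e^{i\tau t}u,e^{i\eta t}v)$, with $u,v$ real, precisely when
\begin{equation}\label{P}
\begin{cases}
-\Delta u+\tau u=\frac{2p}{p+q}(I_\alpha*|v|^q)|u|^{p-2}u&\text{in }\R^N,\\[3pt]
-\Delta v+\eta v=\frac{2q}{p+q}(I_\alpha*|u|^p)|v|^{q-2}v&\text{in }\R^N.
\end{cases}
\end{equation}

For $p=q$, $\tau=\eta$ and $u=v$ this is the Choquard equation. Its existence range was determined by Moroz and Van Schaftingen \cite{MVS}, and its uniqueness problem, which goes back to Lieb \cite{Lieb}, was settled very recently. Fan, Li and Zhang \cite{FLZ} proved uniqueness and nondegeneracy for $p\ge2$. Xia, Zhang and Zhang \cite{XZZ} covered the case $\alpha>2$, $p\ge2$ and the case $\alpha=2$. Ma \cite{Ma} treated $p<2$ for $N\ge3$.

The picture for the system is less complete. For $\tau=\eta=1$, B\"oer and Moreira dos Santos \cite[Theorem 1.1]{BS} obtained a positive ground state under the hypothesis
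\begin{equation}\label{H1}\tag{H1}
\max\Big\{\frac{2\alpha}N,1\Big\}<p,q<2^*\quad\text{and}\quad\frac{2(N+\alpha)}N<p+q<2^*_\alpha .
\end{equation}
Here $2^*=\frac{2N}{N-2}$ and $2^*_\alpha=\frac{2(N+\alpha)}{N-2}$ if $N\ge3$, and both are $+\infty$ if $N\le2$. They showed that the two bounds on $p+q$ are necessary for sufficiently regular solutions, and left open the exponents in this strip with $\min\{p,q\}\le2\alpha/N$ or $\max\{p,q\}\ge2^*$. With de Paula Ramos \cite{BSR} they then allowed general frequencies. They proved that positive solutions are radial if \eqref{H1} holds and $p,q\ge2$, and that positive ground states satisfy $u=v$ if $p=q$ and $\tau=\eta$. We know of no uniqueness result for $p\ne q$, even among ground states.

Set $E=H^1(\R^N)\times H^1(\R^N)$. By a \emph{solution} we mean a pair $(u,v)\in E$ of bounded functions such that $I_\alpha*|u|^p$ and $I_\alpha*|v|^q$ are finite and \eqref{P} holds in the sense of distributions. Under \eqref{H1} boundedness is automatic (Proposition \ref{exist}), so these are exactly the weak solutions of \cite{BS,BSR}. A \emph{ground state} is a nontrivial solution of least energy. Our main result is the following.

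\begin{theorem}\label{main}
Let $N\ge1$, $0<\alpha<N$, $\tau,\eta>0$ and $p,q>1$.
\begin{itemize}
\item[(a)] System \eqref{P} has a positive solution if, and only if, \eqref{H1} holds.
\item[(b)] Under \eqref{H1} there is a pair $(u,v)$ of radial, strictly decreasing functions such that the positive solutions of \eqref{P} are exactly $(u,v)(\cdot-x_0)$, with $x_0\in\R^N$. The ground states are exactly $(\pm u,\pm v)(\cdot-x_0)$, with independent signs.
\end{itemize}
\end{theorem}

\begin{theorem}\label{nondeg}
Assume \eqref{H1} and let $(u,v)$ be a positive solution of \eqref{P}. The linearization of \eqref{P} at $(u,v)$ has Morse index one, and its kernel in $E$ is spanned by $(\partial_ju,\partial_jv)$, $j=1,\dots,N$.
\end{theorem}

If $p=q$ and $\tau=\eta$, then $(v,u)$ is a solution with the same center as $(u,v)$. So Theorem \ref{main} also answers Open problem 1 of \cite{BSR}.

\begin{corollary}
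If $p=q$ and $\tau=\eta$, then every positive solution of \eqref{P} satisfies $u=v$.
\end{corollary}

\begin{remark}
For $N=3$ and $\alpha=1.9$, the pairs $(p,q)=(1.2,\,4)$ and $(2,\,7)$ lie in the two regions left open in \cite{BS}. By Theorem \ref{main} they carry no positive solution. We make no claim about sign-changing solutions in those regions.
\end{remark}

In \cite{FLZ,Ma} one first bounds the Morse index of an arbitrary positive solution, and then concludes by continuation or deformation. The interaction there is a quadratic form in a single density, whereas \eqref{P} couples two different ones. We argue in the opposite order, and our uniqueness proof is nonlinear. Given radial solutions $(u,v)$ and $(\bar u,\bar v)$, we show that the quotients $\bar u(\cdot/\ell)/u$ and $\bar v(\cdot/\ell)/v$ increase with $|x|$ when $\ell$ is large. For an exponent below $2$, this holds only in an averaged sense. We then decrease $\ell$ to $1$, in the spirit of the sliding method \cite{BN}. Nondegeneracy is deduced afterwards.

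Several ingredients have scalar predecessors. The form of the moving plane method used for exponents below $2$, and formula \eqref{gram} with $\rho=\sigma$, are in \cite{FLZ}. The convexity of $\log u$ in $|x|^2$, its proof through second spherical harmonics, the order given by averages over balls, and Lemma \ref{gauss} with $\tilde u=u$ are due to Ma \cite{Ma} for the Choquard equation. Testing against the generator of dilations, as in Section \ref{s7}, is used in both papers. Solutions at different scales are also compared in Lu's work \cite{Lu} on Hardy--Littlewood--Sobolev extremals. We prove here all the two-component statements that we need.

The plan is as follows. Section \ref{s2} contains preliminaries and existence, and Section \ref{s3} the symmetry of positive solutions. Section \ref{s4} deals with Riesz potentials of radial functions, and Section \ref{s5} with decay and convexity. Theorem \ref{main}(b) is proved in Section \ref{s6}, Theorem \ref{nondeg} in Section \ref{s7}, and the necessity of \eqref{H1} in Section \ref{s8}.

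\section{Variational framework and existence}\label{s2}

We write $\lambda=N-\alpha$ and $\|u\|_{(\tau)}^2=\int|\nabla u|^2+\tau u^2$. Integrals without a domain are over $\R^N$. Since $(p-2)(q-2)\ne pq$,
\begin{equation}\label{bij}
(a,b)\mapsto(a^{p-2}b^q,\,a^pb^{q-2})\quad\text{is a bijection of }(0,\infty)^2 .
\end{equation}
So, after multiplying $u$ and $v$ by constants, we may replace both coefficients in \eqref{P} by $1$. The energy then becomes a positive multiple of
\[
\tfrac p2\|u\|_{(\tau)}^2+\tfrac q2\|v\|_{(\eta)}^2-D(u,v),\qquad D(u,v)=\int(I_\alpha*|u|^p)|v|^q .
\]
From now on a positive solution satisfies
\begin{equation}\label{S}
-\Delta u+\tau u=Wu,\qquad-\Delta v+\eta v=Zv,
\end{equation}
where
\[
U=I_\alpha*u^p,\qquad V=I_\alpha*v^q,\qquad W=Vu^{p-2},\qquad Z=Uv^{q-2}.
\]
Each statement about $(u,p,\tau,V,W)$ has a counterpart for $(v,q,\eta,U,Z)$, which we use without further comment.

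Splitting $I_\alpha$ into a near and a far part shows that $U$ and $V$ are continuous and locally as regular as $u^p$ and $v^q$. Hence nontrivial nonnegative solutions are positive and smooth. Clearly $V\ge c(1+|x|)^{-\lambda}$. Testing \eqref{S} with truncations of $u$ and $v$ gives
\begin{equation}\label{nehari}
\|u\|_{(\tau)}^2=\|v\|_{(\eta)}^2=D(u,v).
\end{equation}
Testing with $\phi^2/u$, for $\phi\in C_c^\infty$, gives
\begin{equation}\label{hardy}
\|\phi\|_{(\tau)}^2-\int W\phi^2=\int u^2|\nabla(\phi/u)|^2\ge0 .
\end{equation}
The inequality extends to $\phi\in H^1$ by Fatou's lemma.

\begin{lemma}\label{lower}
Let $(u,v)$ be a positive solution with $p<2$, and let $\mu_1$ be the first Dirichlet eigenvalue of $B_1$. Then, for all $x\in\R^N$ and $R>0$,
\[
u(x)^{2-p}\ge(\tau+\mu_1R^{-2})^{-1}\inf_{B_R(x)}V .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the first eigenfunction of $B_R(x)$, with $\phi(x)=\max\phi=1$, and let $z\in B_R(x)$ minimize $u/\phi$. At $z$ we have $-\Delta u\le\mu_1R^{-2}u$, that is, $W(z)\le\tau+\mu_1R^{-2}$. Moreover $u(x)\ge u(z)/\phi(z)\ge u(z)$.
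\end{proof}

We use the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} in the form
\begin{equation}\label{HLS}
\int|f|\,I_\alpha*|g|\le C\|f\|_{\theta_1}\|g\|_{\theta_2}\qquad\text{if }\theta_1,\theta_2>1,\quad\tfrac1{\theta_1}+\tfrac1{\theta_2}=1+\tfrac\alpha N .
\end{equation}
Up to Section \ref{s5}, most arguments need only the lower bounds in \eqref{H1}, namely
\begin{equation}\label{H0}\tag{H0}
p,q>\max\{1,2\alpha/N\},\qquad p+q>2(N+\alpha)/N .
\end{equation}
They give $\min\{1,\frac p2\}+\min\{1,\frac q2\}>1+\frac\alpha N$. So in \eqref{HLS} we may take $\frac12<\frac1{\theta_1}<\frac p2$ and $\frac12<\frac1{\theta_2}<\frac q2$. By H\"older's inequality there are then $t_1,t_2\in(2,\infty)$ such that
\begin{equation}\label{bil}
\int u^{p-1}|\phi|\;I_\alpha*(v^{q-1}|\psi|)\le C\|u\|_{L^{t_1}(A)}^{p-1}\|v\|_{L^{t_2}(A)}^{q-1}\|\phi\|_2\|\psi\|_2
\end{equation}
for all nonnegative $u,v\in L^2\cap L^\infty$ and all $\phi,\psi\in L^2$ vanishing outside a set $A$. In particular $D$ is finite on such pairs, and a positive solution has $Wu\in L^2$, so that $u\in H^2$. Also $v^q\in L^t\cap L^\infty$ for some $t\in[1,N/\alpha)$, so $V$ is bounded and vanishes at infinity.

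The next result is contained in \cite[Theorems 1.1 and 1.4]{BS} when $\tau=\eta=1$. We include a short proof for general frequencies.

\begin{proposition}\label{exist}
Assume \eqref{H1}. Every weak solution in $E$ is bounded. The quotient
\[
J(u,v)=D(u,v)\,\|u\|_{(\tau)}^{-p}\|v\|_{(\eta)}^{-q}
\]
is maximized by a positive solution. If $(u,v)$ is a ground state, then $(|u|,|v|)$ is a positive solution.
\end{proposition}

\begin{proof}
Under \eqref{H1} we can choose the exponents in \eqref{HLS} with $\theta_1p,\theta_2q\in(2,2^*)$.

Let $(u,v)\in E$ be a weak solution. The far part of $I_\alpha*|v|^q$ is bounded, because $\theta_2<N/\alpha$. Suppose $u,v$ are bounded in $L^T$ on unit balls, where $T\ge2^*$ if $N\ge3$, and $T$ is large if $N\le2$. By the inequalities of Young and H\"older, the right-hand side of the first equation is bounded in $L^b$ on unit balls whenever
\[
1>\frac1b>\max\Big\{\frac{p+q-1}T-\frac\alpha N,\ \frac{p-1}T\Big\}.
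\]
If $N\le2$, elliptic estimates give $u\in L^\infty$ at once. If $N\ge3$, the maximum is at most $\frac1T+\frac2N-\delta$, where $\delta>0$ is independent of $T$ by \eqref{H1}. The same holds for the second equation. So each application of elliptic estimates lowers $1/T$ by $\delta/2$, and finitely many steps give boundedness.

By the Riesz and P\'olya--Szeg\H{o} inequalities, $J$ has a maximizing sequence of normalized, nonnegative, radially nonincreasing pairs. It is precompact in $L^{\theta_1p}\times L^{\theta_2q}$, so $J$ has a nonnegative maximizer. By \eqref{bij}, constant multiples of its components solve \eqref{S}.

Finally, \eqref{nehari} holds for every nontrivial solution. Its energy is therefore $\frac{p+q-2}2D$, while $J=D^{1-(p+q)/2}$. Hence a ground state $(u,v)$ maximizes $J$. So does $(|u|,|v|)$, which also satisfies \eqref{nehari} and is therefore a solution.
\end{proof}

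\section{Symmetry of positive solutions}\label{s3}

\begin{proposition}\label{sym}
Assume \eqref{H0}. The components of a positive solution are radial and nonincreasing about a common point.
\end{proposition}

\begin{proof}
Fix a unit vector $e$. Let $\Sigma_\mu=\{x\cdot e>\mu\}$, let $x^\mu$ be the reflection of $x$ in $\partial\Sigma_\mu$, and write $f_\mu(x)=f(x^\mu)$. Set
\[
\phi=(u-u_\mu)^+\mathbf 1_{\Sigma_\mu},\qquad\psi=(v-v_\mu)^+\mathbf 1_{\Sigma_\mu},\qquad A_\mu=\{\phi+\psi>0\}.
\]
For $x\in\Sigma_\mu$,
\begin{equation}\label{refl}
(V-V_\mu)(x)=\int_{\Sigma_\mu}\big[I_\alpha(x-z)-I_\alpha(x^\mu-z)\big](v^q-v_\mu^q)(z)\,dz\le q\,I_\alpha*(v^{q-1}\psi)(x),
\end{equation}
since the bracket is positive and less than $I_\alpha(x-z)$.

\medskip\noindent\textbf{Claim.} If $\mathbf 1_{A_\mu}\to0$ a.e.\ along a sequence of values of $\mu$, then $A_\mu=\emptyset$ eventually along that sequence.

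On $\{\phi>0\}$, concavity or convexity of $t^{p-1}$ gives
\[
(-\Delta+\tau)(u-u_\mu)\le(V-V_\mu)^+u^{p-1}+(p-1)\begin{cases}W_\mu\phi&\text{if }p<2,\\W\phi&\text{if }p\ge2.\end{cases}
\]
We test with $\phi$. If $p<2$, then $\int W_\mu\phi^2\le\|\phi\|_{(\tau)}^2$ by \eqref{hardy}, and $p-1<1$. If $p\ge2$, then $W$ is bounded and vanishes at infinity, so $\int W\phi^2=o(1)\|\phi\|_{(\tau)}^2$ by the H\"older and Sobolev inequalities. In both cases \eqref{refl} and \eqref{bil} give $\|\phi\|_{(\tau)}^2\le o(1)\|\phi\|_2\|\psi\|_2$. The same bound holds for $\|\psi\|_{(\eta)}^2$, and the claim follows.

\medskip
By the claim, $A_\mu=\emptyset$ for large $\mu$. Let $\mu_0$ be the infimum of those $\mu$ for which $A_{\mu'}=\emptyset$ for all $\mu'\ge\mu$. It is finite, because $0<u\in L^2$, and $A_{\mu_0}=\emptyset$.

Suppose that $v\not\equiv v_{\mu_0}$. By \eqref{refl}, $V<V_{\mu_0}$ in $\Sigma_{\mu_0}$. Hence $(-\Delta+\tau)(u_{\mu_0}-u)>0$ there, so $u<u_{\mu_0}$. In the same way this gives $v<v_{\mu_0}$. Then $\mathbf 1_{A_\mu}\to0$ a.e.\ as $\mu\uparrow\mu_0$, and the claim contradicts the definition of $\mu_0$. The case $u\not\equiv u_{\mu_0}$ is analogous.

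Thus in every direction $u$ and $v$ have a common hyperplane of symmetry, beyond which they are nonincreasing. All these hyperplanes contain the point where the $N$ coordinate ones meet. Otherwise $u$ would be invariant under a nonzero translation.
\end{proof}

\section{Riesz potentials of radial functions}\label{s4}

We regard a radial function either as a function of $r=|x|$ or of $s=|x|^2$. A prime denotes $d/dr$ and a dot denotes $d/ds$. Smooth radial functions are smooth in $s\in[0,\infty)$. The radial Laplacian of $\R^n$ is $\Delta_n=4s\partial_s^2+2n\partial_s$, and $\partial_s\Delta_n=\Delta_{n+2}\partial_s$.

For $j=0,1,2$ and $f\ge0$, the Riesz potential of order $\alpha$ in $\R^{N+2j}$ is
\begin{equation}\label{EK}
J_jf(s)=\frac{2^{-\alpha}}{\Gamma(\frac\alpha2)^2}\int_0^1\!\!\int_0^\infty f(\theta s+t)\,t^{\frac\alpha2-1}\theta^{\frac\lambda2+j-1}(1-\theta)^{\frac\alpha2-1}\,dt\,d\theta .
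\end{equation}
This is a classical factorization into fractional integrals; see \cite{Rubin}. To check it, use
\[
I_\alpha*f=\Gamma(\tfrac\alpha2)^{-1}\int_0^\infty\xi^{\frac\alpha2-1}e^{\xi\Delta}f\,d\xi
\]
with $f=e^{-as}$. In $\R^n$ we have $e^{\xi\Delta}f=\theta^{n/2}e^{-a\theta s}$, where $\theta=(1+4a\xi)^{-1}$, and changing variables to $\theta$ gives \eqref{EK} for this $f$. For fixed $s$, both sides integrate $f$ against positive measures with the same Laplace transform, so they agree for all $f\ge0$.

\begin{lemma}\label{slow}
Let $\sigma>0$ be radial and nonincreasing, with $V=I_\alpha*\sigma$ finite. Then $V$ is nonincreasing, and $\log V$ is a uniformly continuous function of $\log r$.
\end{lemma}

\begin{proof}
The inner integral in \eqref{EK} is a nonincreasing function of $\theta s$ that vanishes at infinity. By the layer cake formula, $V(s)=\int_0^\infty\mathsf B(t/s)\,d\mathfrak m(t)$ for a positive measure $\mathfrak m$, where
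\[
\mathsf B(a)=\int_0^{\min\{a,1\}}\theta^{\frac\lambda2-1}(1-\theta)^{\frac\alpha2-1}d\theta .
\]
The function $\mathsf B$ is continuous and nondecreasing, is constant for $a\ge1$, and is asymptotic to $ca^{\lambda/2}$ at $0$. Hence $\sup_a\mathsf B(\ell a)/\mathsf B(a)\to1$ as $\ell\downarrow1$.
\end{proof}

For continuous radial functions $f$ and $\omega>0$, put
\[
\av f_\omega(r)=\int_{B_r}f\omega\Big/\int_{B_r}\omega .
\]
We write $f\in\K(\omega)$ if $\av f_\omega$ is nondecreasing, or equivalently if $f\ge\av f_\omega$. We need three facts.
\begin{itemize}
\item[(K1)] A nondecreasing function belongs to every $\K(\omega)$.
\item[(K2)] If $f\in\K(\omega)$, then $f\ge f(0)$.
\item[(K3)] If $\omega_1>0$ is nonincreasing, then $\K(\omega)\subset\K(\omega\omega_1)$.
\end{itemize}
The first two are clear. For (K3), note that $\int_{B_t}(f(r)-f)\omega\ge0$ for $t\le r$, and that $\omega_1\mathbf 1_{B_r}$ is a superposition of the functions $\mathbf 1_{B_t}$, $t\le r$.

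\begin{lemma}\label{order}
Let $\rho,\sigma>0$ be continuous, radial and nonincreasing, and set $\nu=\sigma\,(I_\alpha*\rho)$. If $f\in\K(\nu)$ and $\nu,f\nu\in L^1$, then
\[
\frac{I_\alpha*(f\sigma)}{I_\alpha*\sigma}\in\K\big(\rho\,(I_\alpha*\sigma)\big).
\]
\end{lemma}

\begin{proof}
For $r,t\in(0,\infty]$ let $F(r,t)=\int_{B_r}\rho\;I_\alpha*(\sigma\mathbf 1_{B_t})$.

\medskip\noindent\textbf{Step 1.} If $r<r_1$ and $t<t_1$, then $F(r,t)F(r_1,t_1)\ge F(r,t_1)F(r_1,t)$.

Substituting $z=\theta s$ in \eqref{EK} and using Tonelli's theorem, we get
\begin{equation}\label{gram}
F(r,t)=c\int_0^\infty A_\rho(r^2,z)A_\sigma(t^2,z)\,z^{\frac\lambda2-1}dz,\qquad A_\rho(S,z)=\int_z^S(s-z)^{\frac\alpha2-1}\rho(s)\,ds,
\end{equation}
with $A_\rho(S,z)=0$ for $z\ge S$. For $z<S$,
\[
\partial_S\log A_\rho(S,z)=\rho(S)\Big[(S-z)\int_0^1\theta^{\frac\alpha2-1}\rho\big(z+\theta(S-z)\big)d\theta\Big]^{-1}.
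\]
This is nondecreasing in $z$, because $\rho$ is nonincreasing. Hence all ordered $2\times2$ minors of $A_\rho$ are nonnegative, and the same holds for $A_\sigma$. By the composition formula \cite{Karlin}, a minor of $F$ is the integral over $z<z_1$ of a minor of $A_\rho$ times a minor of $A_\sigma$, with a positive weight. This proves Step 1, infinite radii being obtained as limits.

\medskip\noindent\textbf{Step 2.} The function $M=\av f_\nu$ is bounded, and $M'=(f-M)\,\partial_t\log F(\infty,t)$. By the symmetry of $I_\alpha$,
\[
\int_{B_r}\rho\,I_\alpha*(f\sigma)=\int_0^\infty f(t)\,\partial_tF(r,t)\,dt .
\]
Write $f=M+(f-M)$ and integrate the first part by parts. This yields
\[
\frac{\int_{B_r}\rho\,I_\alpha*(f\sigma)}{\int_{B_r}\rho\,I_\alpha*\sigma}=M(\infty)-\int_0^\infty(f-M)(t)\,\frac{F(r,t)}{F(r,\infty)}\,\Big[\partial_t\log F(\infty,t)-\partial_t\log F(r,t)\Big]dt .
\]
Here $f-M\ge0$. By Step 1, the other two factors in the integrand are nonnegative and nonincreasing in $r$. So the left-hand side is nondecreasing, as asserted.
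\end{proof}

\section{Decay at infinity and logarithmic convexity}\label{s5}

In this section \eqref{H0} holds and $(u,v)$ is a positive solution centered at the origin. We write $f\asymp g$ if $f/g$ is bounded between positive constants.

\begin{lemma}\label{decay}
The function $W$ is bounded, $|u'|\le Cu$, and $|u''|\le Cu$ for $r\ge1$. Moreover:
\begin{itemize}
\item[(a)] If $p<2$, then $W\to\tau$ at infinity, and $\log u$ is uniformly continuous in $\log r$.
\item[(b)] If $p\ge2$, then $W$ is nonincreasing, $W\to0$ and $-u'/u\to\sqrt\tau$.
\item[(c)] If $p\le q<2$, then $v^q\asymp(1+r)^{-\beta}\log^\kappa(2+r)$, where $\beta>N$ and $\kappa\ge0$ depend only on $N,\alpha,p,q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p<2$. Lemmas \ref{lower} and \ref{slow} give $\limsup W\le\tau$. For the reverse inequality we follow \cite{MVS}. Set $\Omega=(V/\tau)^{1/(2-p)}$ and $c=(2-p)\tau$. Young's inequality gives $-\Delta u+cu\le c\,\Omega$. Hence $u\le G*\Omega$, where the kernel $G$ of $c(-\Delta+c)^{-1}$ has integral $1$ and decays exponentially. By Lemma \ref{slow}, $\Omega(x-z)/\Omega(x)$ is at most $C(1+|z|)^C$ and tends to $1$ as $|x|\to\infty$. So $\limsup u/\Omega\le1$. Thus $W\to\tau$, and (a) follows from Lemma \ref{slow}.

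If $p\ge2$, then $W=Vu^{p-2}$ is nonincreasing and tends to $0$. So $W$ is bounded in all cases, and the bounds on $u'$ and $u''$ follow from Harnack's inequality, gradient estimates and the equation. For $p\ge2$, the bounded function $w=-u'/u\ge0$ satisfies
\[
w'=w^2-\tfrac{N-1}rw+W-\tau=w^2-\tau+o(1).
\]
This forces $w\to\sqrt\tau$, and proves (b).

For (c), recall that if $b>\alpha$, then $I_\alpha*(1+r)^{-b}\asymp(1+r)^{\alpha-\min\{b,N\}}$, with an extra factor $\log(2+r)$ when $b=N$. Let $b_u=\sup\{b:u=O(r^{-b})\}$, and define $b_v$ likewise. Both are at least $N/2$, since $u,v$ are nonincreasing and in $L^2$. By (a),
\[
(2-p)b_u\ge\min\{N,qb_v\}-\alpha,\qquad(2-q)b_v\ge\min\{N,pb_u\}-\alpha .
\]
Suppose $qb_v\le N$. If $pb_u\ge N$, then $qb_v\ge\frac{q\lambda}{2-q}>N$, because $q>\frac{N+\alpha}N>\frac{2N}{2N-\alpha}$. This is a contradiction. If $pb_u<N$, adding the two inequalities gives
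\[
\alpha\ge(p-1)b_u+(q-1)b_v\ge(p+q-2)\tfrac N2,
\]
contrary to \eqref{H0}. Hence $qb_v>N$, and so $V\asymp(1+r)^{-\lambda}$. By (a), $u^p\asymp(1+r)^{-p\lambda/(2-p)}$, and this exponent exceeds $\alpha$. This determines the order of $U$, and hence that of $v^q\asymp U^{q/(2-q)}$. Finally $\beta=qb_v>N$.
\end{proof}

Define $y=-\dot u/u$ and $\gamma=-\Delta u/u=W-\tau$. Then
\begin{equation}\label{gamma}
\gamma=\dv(2yx)-4sy^2=2Ny+4s\dot y-4sy^2 .
\end{equation}

\begin{proposition}\label{convex}
We have $y>0$ and $\dot y\le0$ on $[0,\infty)$. In particular, $u$ is strictly decreasing.
\end{proposition}

\begin{proof}
For $f>0$ put $\zeta_f=\dot f^2/f-\ddot f=-f\,\partial_s^2\log f$, so that $\zeta_u=u\dot y$. Let $\sigma=v^q$. Since $|\dot\sigma|+|\ddot\sigma|\le C\sigma$, we may differentiate \eqref{EK}, and we get $\dot V=J_1\dot\sigma$ and $\ddot V=J_2\ddot\sigma$. By the Cauchy--Schwarz inequality, $\dot V^2\le V\,J_2(\dot\sigma^2/\sigma)$. Therefore
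\[
\zeta_V\le J_2\zeta_\sigma=qJ_2(v^{q-1}\zeta_v).
\]
Differentiating \eqref{gamma} twice gives $\ddot W=\Delta_{N+4}\dot y-8sy\ddot y-16y\dot y-8s\dot y^2$. Since $\Delta_{N+4}u=(\tau-W-8y)u$, it follows that
\[
\Delta_{N+4}\zeta_u=u\ddot W+(\tau-W+8y)\zeta_u+8su\dot y^2 .
\]
In addition,
\[
u\ddot W\ge uW\partial_s^2\log W=-u^{p-1}\zeta_V-(p-2)W\zeta_u .
\]
Put $L_n=-\Delta_n+\tau-(p-1)W$. As $y\ge0$, Kato's inequality gives
\begin{equation}\label{sub}
L_{N+4}\,\zeta_u^+\le qu^{p-1}J_2(v^{q-1}\zeta_v^+)\quad\text{in }\mathcal D'(\R^{N+4}).
\end{equation}

On the other hand, $a=-\dot u\ge0$ and $b=-\dot v\ge0$ satisfy $L_{N+2}\,a=qu^{p-1}J_1(v^{q-1}b)$. Hence
\begin{equation}\label{super}
L_{N+4}(a/r)=(N+1)ar^{-3}+qu^{p-1}r^{-1}J_1(v^{q-1}b).
\end{equation}
Also $J_2(f/r)\le r^{-1}J_1f$ for $f\ge0$, by \eqref{EK} and $\theta(\theta s+t)^{-1/2}\le s^{-1/2}$.

We test \eqref{sub} with $a/r$, which belongs to $W^{2,1}_{\rm loc}(\R^{N+4})$, times a cutoff function. The cutoff can be removed. Indeed, by Lemma \ref{decay} and $|V'|\le CV$, the functions $\zeta_u$, $a/r$, $(a/r)'$ and the right-hand side of \eqref{super} are all $O(u/r^2)$ at infinity, and $u/r^2$ is square integrable at infinity in $\R^{N+4}$. Using the symmetry of $J_2$, we obtain
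\[
(N+1)\int_{\R^{N+4}}\zeta_u^+ar^{-3}+qX_u\le qX_v,
\]
where
\[
X_u=\int_{\R^{N+4}}\zeta_u^+u^{p-1}r^{-1}J_1(v^{q-1}b),\qquad X_v=\int_{\R^{N+4}}\zeta_v^+v^{q-1}r^{-1}J_1(u^{p-1}a)
\]
are finite. The same argument for $v$ gives $X_v\le X_u$. Hence $\zeta_u^+a=0$. This means that $y$ vanishes on the open set $\{\dot y>0\}$, which must therefore be empty. Finally, if $y$ vanished at some point, then $u$ would be eventually constant.
\end{proof}

\begin{lemma}\label{gauss}
Let $u,\tilde u$ be smooth positive radial functions for which $y=-\dot u/u$ and $\tilde y=-\dot{\tilde u}/\tilde u$ are positive and nonincreasing. Let $\tilde\gamma=-\Delta\tilde u/\tilde u$ and $\omega=u^{2-a}\tilde u^a$, with $1\le a\le2$. If $y=\tilde y$ at $r=r_0>0$, then $\av{\tilde\gamma}_\omega(r_0)>\tilde\gamma(r_0)$.
\end{lemma}

\begin{proof}
Let $y_0$ be the common value. In $B_{r_0}$ we have $y,\tilde y\ge y_0$, so $(2-a)y+a\tilde y\ge\tilde y+y_0$. Integrating by parts,
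\[
\int_{B_{r_0}}\omega\dv\big(2(\tilde y-y_0)x\big)=\int_{B_{r_0}}4s\,\omega\,(\tilde y-y_0)\big((2-a)y+a\tilde y\big)\ge\int_{B_{r_0}}4s\,\omega\,(\tilde y^2-y_0^2).
\]
By \eqref{gamma} applied to $\tilde u$,
\[
\av{\tilde\gamma}_\omega(r_0)\ge2Ny_0-4y_0^2\av s_\omega(r_0)>2Ny_0-4y_0^2r_0^2\ge\tilde\gamma(r_0).\qedhere
\]
\end{proof}

\section{Uniqueness of positive solutions}\label{s6}

Assume \eqref{H1}, and let $(u,v)$ and $(\bar u,\bar v)$ be positive solutions centered at the origin. For $\ell\ge1$, denote by $\tilde u,\tilde v,\tilde U,\tilde V,\tilde W$ the functions $\bar u,\bar v,\bar U,\bar V,\bar W$ evaluated at $x/\ell$. Set
\[
h=\tilde u/u,\qquad k=\tilde V/V,\qquad\tilde y=-\dot{\tilde u}/\tilde u,\qquad\tilde\gamma=-\Delta\tilde u/\tilde u .
\]
Then $\tilde W=\tau+\ell^2\tilde\gamma$ and $\tilde W/W=kh^{p-2}$. Moreover $\dot h/h=y-\tilde y$, and
\begin{equation}\label{wronski}
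\dv(u^2\nabla h)=u\tilde u\,(\gamma-\tilde\gamma).
\end{equation}
The property that we slide is
\begin{equation}\label{Cu}\tag{$C_u$}
h\text{ is nondecreasing, if }p\ge2;\qquad h^p\in\K(u^p\tilde V),\text{ if }p<2,
\end{equation}
together with its counterpart $(C_v)$.

By (K1), condition $(C_v)$ implies $(\tilde v/v)^q\in\K(v^q\tilde U)$ in both cases. We have $I_\alpha*\tilde u^p=\ell^\alpha\tilde U$ and $I_\alpha*\tilde v^q=\ell^\alpha\tilde V$. So Lemma \ref{order}, with $\rho=\tilde u^p$ and $\sigma=v^q$, shows that $(C_v)$ implies
\begin{equation}\label{k}
k\in\K(\tilde u^pV).
\end{equation}
The next two lemmas convert \eqref{k} into a strict form of \eqref{Cu}.

\begin{lemma}\label{big}
Let $p\ge2$ and $\ell>1$. If \eqref{Cu} and \eqref{k} hold, then $\dot h>0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
We have $\gamma-\tilde\gamma=W-\tau(1-\ell^{-2})-\ell^{-2}\tilde W$. Integrating \eqref{wronski} gives
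\[
\int_{\partial B_r}u^2h'=\big(1-\Xi(r)\big)\int_{B_r}u\tilde uW,\qquad
\Xi=\frac{\tau(1-\ell^{-2})}{\av W_{u\tilde u}}+\ell^{-2}\av k_{u\tilde u^{p-1}V}\,\av{h^{p-2}}_{u\tilde uW}.
\]
Since $u$ and $\tilde u$ decay exponentially, $\Xi(\infty)=1$.

The average $\av k_{u\tilde u^{p-1}V}$ is nondecreasing, by \eqref{k} and (K3) with $\omega_1=1/h$. The average of $h^{p-2}$ is nondecreasing by (K1). By Lemma \ref{decay}(b), $\av W_{u\tilde u}$ is nonincreasing and strictly larger than its limit at infinity. Hence $\Xi<1$ on $[0,\infty)$, which gives $h'(r)>0$ for $r>0$ and $h''(0)>0$.
\end{proof}

\begin{lemma}\label{small}
Let $p<2$, $\ell>1$ and $H=\av{h^p}_{u^p\tilde V}$. If \eqref{k} holds, then
\[
\liminf_{r\to\infty}h^p/H>1,\qquad h^p>H\ \text{ on }(0,\infty),\qquad\dot h(0)>0 .
\]
In particular, \eqref{Cu} holds.
\end{lemma}

\begin{proof}
Let $\omega=u^{2-p}\tilde u^p$, so that $\omega W=\tilde u^pV$ and $\omega\tilde W=h^{2p-2}u^p\tilde V$. Since $0<2p-2<p$, Jensen's inequality and \eqref{k} give
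\[
\frac{\av{\tilde W}_\omega}{\av W_\omega}=\av k_{\tilde u^pV}\,\frac{\av{h^{2p-2}}_{u^p\tilde V}}{H}\le kH^{\frac{p-2}p}.
\]
As $k=h^{2-p}\tilde W/W$, this reads
\begin{equation}\label{key}
\Big(\frac{h^p}H\Big)^{\frac{2-p}p}\ge\frac W{\tilde W}\cdot\frac{\av{\tilde W}_\omega}{\av W_\omega}\qquad\text{for all }r>0 .
\end{equation}

Multiply \eqref{wronski} by $h^{p-1}$ and integrate over $B_r$. If $h'(r)=0$, we obtain
\[
\int_{B_r}\omega(\tilde\gamma-\gamma)=(p-1)\int_{B_r}u^2h^{p-2}|\nabla h|^2\ge0 .
\]
This also holds for $r=\infty$, because $\omega\in L^1$ and $|h'|\le Ch$. For all such $r$,
\begin{equation}\label{mob}
\frac{\av{\tilde W}_\omega}{\av W_\omega}\ge\vartheta\big(\av{\tilde\gamma}_\omega\big),\qquad\vartheta(t)=\frac{\tau+\ell^2t}{\tau+t}.
\end{equation}
Note that $\vartheta$ is strictly increasing on $(-\tau,\infty)$, and that $\tilde\gamma>-\tau/\ell^2$.

\medskip\noindent\textbf{Step 1.} At infinity $W/\tilde W\to1$ by Lemma \ref{decay}(a), while
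\[
\int\omega\tilde\gamma=\int\nabla\tilde u\cdot\nabla(u^{2-p}\tilde u^{p-1})>0 .
\]
Since $\vartheta(0)=1$, \eqref{key} and \eqref{mob} give $\liminf h^p/H>1$.

\medskip\noindent\textbf{Step 2.} Let $m(r)=\int_{B_r}u^p\tilde V$ and $Y=m(h^p-H)$. Then $Y(0)=0$, $Y'=m\,(h^p)'$, and $Y>0$ for large $r$. Suppose that $Y\le0$ at some positive radius. Then $Y$ has a local minimum at some $r_0>0$ with $Y(r_0)\le0$. There $h'=0$ and $h''\ge0$, so $\tilde\gamma(r_0)\le\gamma(r_0)$ by \eqref{wronski}. By Proposition \ref{convex}, Lemma \ref{gauss} applies with $a=p$. Together with \eqref{mob} it gives, at $r_0$,
\[
\frac{\tilde W}W\le\vartheta(\tilde\gamma)<\vartheta\big(\av{\tilde\gamma}_\omega\big)\le\frac{\av{\tilde W}_\omega}{\av W_\omega}.
\]
Now \eqref{key} yields $Y(r_0)>0$, a contradiction.

\medskip\noindent\textbf{Step 3.} By Step 2 and (K2), $h\ge h(0)$. Suppose $\dot h(0)=0$. Then $\ddot h(0)\ge0$, so at the origin $\tilde y=y$ and $\dot{\tilde y}\le\dot y\le0$. By \eqref{gamma}, at the origin,
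\[
\tilde\gamma=\gamma>0,\qquad\dot{\tilde\gamma}\le\dot\gamma=(2N+4)\dot y-4y^2<0 .
\]
Therefore
\[
\frac{\dot k(0)}{k(0)}=\frac{\dot{\tilde\gamma}(0)}{\tau\ell^{-2}+\gamma(0)}-\frac{\dot\gamma(0)}{\tau+\gamma(0)}<0 .
\]
This contradicts \eqref{k} and (K2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(b)}]
We may assume $p\le q$. Let $\mathcal S$ be the set of $\ell>1$ for which both \eqref{Cu} and $(C_v)$ hold. These are pointwise non-strict inequalities that depend continuously on $\ell$, so $\mathcal S$ is closed in $(1,\infty)$.

\medskip\noindent\textbf{Step 1.} $\mathcal S$ is open.

Let $\ell_0\in\mathcal S$, so that \eqref{k} holds at $\ell_0$. If $p\ge2$, Lemma \ref{big} gives $\dot h>0$, and this persists on any compact interval for $\ell$ near $\ell_0$. Moreover $h'/h\to\sqrt\tau(1-1/\ell)>0$ as $r\to\infty$, uniformly for $\ell$ near $\ell_0$. So \eqref{Cu} persists.

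If $p<2$, we use Lemma \ref{small}. For some $\delta>0$ and all $\ell$ near $\ell_0$, $h$ is increasing on $[0,\delta]$, so $h^p\ge H$ there. At $\ell_0$ we have $\inf_{r\ge\delta}h^p/H>1$. By Lemmas \ref{slow} and \ref{decay}(a), $\log\tilde V$ and $\log\tilde u$ depend continuously on $\ell$ in the uniform norm. Hence so does $\log(h^p/H)$, and \eqref{Cu} persists. The same arguments apply to $(C_v)$.

\medskip\noindent\textbf{Step 2.} $\mathcal S$ contains all large $\ell$.

If $p\ge2$, then $y\asymp(1+s)^{-1/2}$ by Lemma \ref{decay}(b) and Proposition \ref{convex}, and the same holds for $\bar y=-\dot{\bar u}/\bar u$. So for large $\ell$,
\[
\tilde y(s)=\ell^{-2}\bar y(s/\ell^2)\le C\ell^{-1}(1+s)^{-1/2}\le y(s),
\]
which is \eqref{Cu}. In the same way $(C_v)$ holds for large $\ell$ if $q\ge2$. If $p<2$, then \eqref{Cu} follows from $(C_v)$ by \eqref{k} and Lemma \ref{small}.

It remains to prove $(C_v)$ when $q<2$. Let $f=(\tilde v/v)^q$, and fix $\beta'\in(N,\beta)$, with $\beta$ as in Lemma \ref{decay}(c). That lemma gives $\bar v\asymp v$, and shows that $r^{\beta'}v^q$ is comparable to a decreasing function on $[1,\infty)$. Hence, for $r,\ell\ge1$,
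\[
f(r)\ge c\min\{r,\ell\}^{\beta'},\qquad
\av f_{v^q\tilde U}(r)\le\frac{\ell^N\int_{B_{r/\ell}}\bar v^q\bar U}{\bar U(1)\int_{B_1}v^q}\le C\min\{r,\ell\}^N .
\]
So there is $R$ such that $f\ge\av f_{v^q\tilde U}$ whenever $r,\ell\ge R$. On $[0,R]$ we have $-\dot v/v\ge c>0$ and $-\dot{\tilde v}/\tilde v\le C\ell^{-2}$, by Proposition \ref{convex}. Thus $f$ is increasing there for large $\ell$, and $(C_v)$ holds.

\medskip\noindent\textbf{Step 3.} Conclusion.

By connectedness $\mathcal S=(1,\infty)$, and by continuity \eqref{Cu} and $(C_v)$ hold for $\ell=1$. By (K2), $\bar u/u\ge\bar u(0)/u(0)$. Exchanging the two solutions gives the opposite inequality. So $\bar u=au$, and likewise $\bar v=bv$, for constants $a,b>0$. The equations and \eqref{bij} force $a=b=1$.

With Propositions \ref{exist}, \ref{sym} and \ref{convex}, this describes all positive solutions. The description of the ground states follows from Proposition \ref{exist}, since they are continuous.
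\end{proof}

\section{Nondegeneracy}\label{s7}

\begin{proof}[\textbf{Proof of Theorem \ref{nondeg}}]
Center the solution at the origin. The linearization of \eqref{S} is associated with the quadratic form
\begin{multline*}
\Q(\phi,\psi)=p\Big(\|\phi\|_{(\tau)}^2-(p-1)\int W\phi^2\Big)+q\Big(\|\psi\|_{(\eta)}^2-(q-1)\int Z\psi^2\Big)\\-2pq\int u^{p-1}\phi\;I_\alpha*(v^{q-1}\psi).
\end{multline*}
It is bounded on $E$, by \eqref{bil} and Lemma \ref{decay}. Its kernel consists of smooth pairs and contains the pairs $(\partial_ju,\partial_jv)$.

\medskip\noindent\textbf{Step 1.} The Morse index.

Let $E_0=\{(\phi,\psi)\in E:\int Wu\phi=\int Zv\psi=0\}$. By Theorem \ref{main}(b) and Proposition \ref{exist}, $(u,v)$ maximizes $J$. Differentiating $\log J$ twice along directions in $E_0\cap(C_c^\infty)^2$, which are dense in $E_0$, we get $\Q\ge0$ on $E_0$.

The plane spanned by $(u,0)$ and $(0,v)$ is a $\Q$-orthogonal complement of $E_0$. On it, $\Q$ has the matrix
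\[
D(u,v)\begin{pmatrix}p(2-p)&-pq\\-pq&q(2-q)\end{pmatrix},
\]
whose determinant is negative. So the Morse index is one, and the kernel is the set of zeros of $\Q$ in $E_0$.

\medskip\noindent\textbf{Step 2.} A kernel element $(\phi,\psi)$ with $\int\phi\,\partial_ju=0$ for all $j$ is radial.

For a unit vector $e$, let $(\phi_e,\psi_e)$ be the odd part of $(\phi,\psi)$ under the reflection in $e^\perp$. It belongs to the kernel. The odd pair equal to $(|\phi_e|,|\psi_e|)$ on $\Sigma=\{x\cdot e>0\}$ lies in $E_0$, so $\Q$ is nonnegative at it. Since the bracket in \eqref{refl} is positive, this forces $\phi_e(x)\psi_e(z)\ge0$ for all $x,z\in\Sigma$.

By the linearized equations and the injectivity of $I_\alpha$, if one of $\phi_e,\psi_e$ vanishes identically, then so does the other. If neither does, $\phi_e$ has a constant sign on $\Sigma$, where $\partial_eu<0$. This contradicts $\int\phi_e\,\partial_eu=\int\phi\,\partial_eu=0$. So all odd parts vanish.

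\medskip\noindent\textbf{Step 3.} A radial kernel element $(uf,vg)$ is zero.

Put $\nu_1=u^pV$, $\nu_2=v^qU$ and $Tg=V^{-1}I_\alpha*(v^qg)$. Then $\int f\nu_1=\int g\nu_2=0$, and $T$ maps $L^2(\nu_2)$ into $L^2(\nu_1)$ by the Cauchy--Schwarz inequality. Since $W$ and $u'/u$ are bounded, the identity \eqref{hardy} holds on $H^1$. Hence
\[
\Q(uf,vg)=p\int\big(u^2f'^2+(2-p)f^2\nu_1\big)+q\int\big(v^2g'^2+(2-q)g^2\nu_2\big)-2pq\int f\,(Tg)\,\nu_1 .
\]
Write $m(r)=\int_{B_r}\nu_1$ and $\hat f=f-\av f_{\nu_1}$. For functions in the second component, the hat is defined with $\nu_2$. Direct differentiation gives
\[
mf'=(m\hat f)',\qquad\big(m\av f_{\nu_1}\av{f_1}_{\nu_1}\big)'=m'\,(ff_1-\hat f\hat f_1).
\]
Therefore, if $f$ has $\nu_1$-mean zero and $f_1,ff_1\in L^1(\nu_1)$,
\begin{equation}\label{iso}
\int ff_1\nu_1=\lim_{r\to\infty}\int_{B_r}\hat f\hat f_1\nu_1 .
\end{equation}

Define
\[
f^*(r)=|\hat f(r)|-\int_r^\infty|\hat f|\,\frac{m'}m\,dt ,
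\]
and define $g^*$ in the same way. The integral term is bounded and equals $\av{f^*}_{\nu_1}$. So $f^*$ has mean zero, $\widehat{f^*}=|\hat f|$, and $|(f^*)'|=|f'|$ a.e. Since $\av f_{\nu_1}$ is bounded, $(uf^*,vg^*)\in E_0$.

By \eqref{iso}, the first two integrals in $\Q$ do not change when $(f,g)$ is replaced by $(f^*,g^*)$. We have $g^*\pm g\in\K(\nu_2)$, so Lemma \ref{order} gives $|\widehat{Tg}|\le\widehat{Tg^*}$. By \eqref{iso} again, the third integral does not decrease. Hence $\Q(uf^*,vg^*)\le0$, and $(uf^*,vg^*)$ belongs to the kernel by Step 1.

Now let $\Lambda=x\cdot\nabla$. If $p\ge2$, then $\Lambda u$ decays exponentially. If $p<2$, Proposition \ref{convex} and Lemma \ref{decay}(a) give
\[
\frac{|\Lambda u|}u=2sy(s)\le4\int_{s/2}^sy\le C .
\]
In both cases $\Lambda u\in L^2$. Applying $\Lambda$ to \eqref{S}, we find
\[
\big(-\Delta+\tau-(p-1)W\big)\Lambda u-qu^{p-1}I_\alpha*(v^{q-1}\Lambda v)=(2+\alpha)Wu-2\tau u .
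\]
By \eqref{bil}, it follows that $(\Lambda u,\Lambda v)\in E$. Pairing it with $(uf^*,vg^*)$ through $\Q$ gives
\[
p\tau\int u^2f^*+q\eta\int v^2g^*=0 .
\]
By \eqref{iso} with $f_1=1/W$,
\[
\int u^2f^*=\int|\hat f|\Big(\frac1W-\frac1{\av W_{u^2}}\Big)\nu_1 .
\]
The bracket is positive for $r>0$, by Lemma \ref{gauss} with $\tilde u=u$. The same holds for $g^*$. Hence $\hat f=\hat g=0$. So $f$ and $g$ are constants of mean zero, that is, $f=g=0$.

\medskip
Any kernel element satisfies the hypothesis of Step 2 after subtracting a combination of the $(\partial_ju,\partial_jv)$. This completes the proof.
\end{proof}

\section{A non-existence result}\label{s8}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(a)}]
Sufficiency is in Proposition \ref{exist}. Conversely, let $p,q>1$, let $(u,v)$ be a positive solution, and put $D=D(u,v)$.

\medskip\noindent\textbf{Step 1.} $p,q>2\alpha/N$.

Suppose $p\le2\alpha/N$, so that $p<2$. Lemma \ref{lower} gives $u\ge c(1+|x|)^{-\lambda/(2-p)}$. Since $2\lambda/(2-p)\le N$, this contradicts $u\in L^2$.

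\medskip\noindent\textbf{Step 2.} $2(N+\alpha)/N<p+q<2^*_\alpha$.

This is the Poho\v{z}aev argument of \cite{BS,MVS}, in a form that needs no additional integrability. Let $X=\chi(x/R)\,x$, where $0\le\chi\in C_c^\infty$ equals $1$ near the origin. Multiplying the first equation by $X\cdot\nabla u$ gives
\begin{equation}\label{poh}
pP_u=-\lim_{R\to\infty}\int V\,X\cdot\nabla u^p,\qquad P_u=\frac{N-2}2\int|\nabla u|^2+\frac{N\tau}2\int u^2 .
\end{equation}
By \eqref{nehari}, $\frac{N-2}2D<P_u<\frac N2D$, and the same holds for $P_v$. Next,
\begin{multline*}
-\int V\,X\cdot\nabla u^p-\int U\,X\cdot\nabla v^q\\=\iint u^p(x)v^q(z)I_\alpha(x-z)\Big[\dv X(x)+\dv X(z)-\lambda\frac{(X(x)-X(z))\cdot(x-z)}{|x-z|^2}\Big]dx\,dz .
\end{multline*}
To see this, replace $|x-z|^2$ by $|x-z|^2+\varepsilon$ in the kernel, integrate by parts, and let $\varepsilon\to0$ by dominated convergence. The bracket is bounded uniformly in $R$ and tends to $N+\alpha$. Therefore $pP_u+qP_v=(N+\alpha)D$, and so
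\[
\frac{N-2}2<\frac{N+\alpha}{p+q}<\frac N2 .
\]

\medskip\noindent\textbf{Step 3.} $p,q<2^*$.

By Steps 1 and 2, \eqref{H0} holds. By Proposition \ref{sym} and Lemma \ref{slow}, we may assume that $V$ is radial and nonincreasing. Then $X\cdot\nabla V\le0$, and \eqref{poh} gives
\[
p\,\frac{N-2}2\,D<pP_u=\lim_{R\to\infty}\int u^p\,(V\dv X+X\cdot\nabla V)\le ND .
\]
Thus $p<2^*$, and likewise $q<2^*$. Hence \eqref{H1} holds.
\end{proof}

\end{document}
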